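\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dt}{\partial_t}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[A contraction argument for a non-local tumor model]
{A contraction argument for a non-local phase-field model\\ of tumor growth
with singular potentials,\\ chemotaxis, and active transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Scarpa and Signori on the existence of
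global weak solutions to a relaxed non-local Cahn--Hilliard system for tumor
growth. The system is read as two linear heat equations and one ordinary
differential inclusion, which are solved one after the other. The resulting map
leaves invariant a set defined by an $H^1$ bound, and on this set it is a
contraction for a weighted $L^2$ distance. The system is never approximated, and
neither its free energy nor a compactness theorem is used. The proof requires no
smallness of the relaxation parameters and no coercivity condition linking the
kernel to the potential. It also gives uniqueness and continuous dependence for
weak solutions in the presence of active transport.
\end{abstract}

\maketitle

\section{Introduction}

Diffuse-interface models describe a tumor by a phase variable $\ph$, which equals
$1$ in the tumor and $-1$ in the healthy tissue, and by the concentration
$\sigma$ of a nutrient. Adhesion between cells acts at a distance. One way to
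account for this is to use a free energy of Giacomin--Lebowitz type \cite{GL},
\[
 \frac14\int_{\Omega\times\Omega}J(x-y)|\ph(x)-\ph(y)|^2\,dx\,dy+\int_\Omega F(\ph)\,,
\]
with an interaction kernel $J$ and a double-well potential $F$. The potential may
be a quartic polynomial, a logarithmic function on $(-1,1)$, or a double obstacle
that confines $\ph$ to $[-1,1]$.

Starting from the local model of Garcke, Lam, Sitka, and Styles \cite{GLSS},
Scarpa and Signori \cite{SS} introduced the system
\begin{align}
 \label{eq1}
 &\eps\dt\mu+\dt\ph-\Delta\mu=(P\sigma-A)h(\ph)
 &&\text{in }(0,T)\times\Omega\,,\\
 \label{eq2}
 &\mu=\tau\dt\ph+a\ph-J*\ph+F'(\ph)-\chi\sigma
 &&\text{in }(0,T)\times\Omega\,,\\
 \label{eq3}
 &\dt\sigma-\Delta\sigma+B(\sigma-\sigma_S)+C\sigma h(\ph)=-\eta\Delta\ph
 &&\text{in }(0,T)\times\Omega\,,\\
 \label{eq4}
 &\partial_{\bf n}\mu=\partial_{\bf n}(\sigma-\eta\ph)=0
 &&\text{on }(0,T)\times\partial\Omega\,,\\
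 \label{eq5}
 &\mu(0)=\mu_0\,,\quad\ph(0)=\ph_0\,,\quad\sigma(0)=\sigma_0
 &&\text{in }\Omega\,.
\end{align}
Here $\mu$ is the chemical potential and $a=J*1$. The rates $P$, $A$, $B$, $C$
govern proliferation, apoptosis, nutrient supply, and nutrient consumption. The
constants $\chi$ and $\eta$ measure chemotaxis and active transport, and
$\eps,\tau>0$ are relaxation parameters.

The same two relaxations had been studied for local tumor models in
\cite{CGH,CGRS}. Other non-local tumor models are analyzed in \cite{FLR,For,GMS},
and parameter identification for the present one is the subject of \cite{RSS}.

The first main theorem of \cite{SS}, on which the rest of that paper is built,
states that \eqref{eq1}--\eqref{eq5} has a global weak solution for a general
potential and arbitrary $\chi,\eta\geq0$. Its proof combines a Faedo--Galerkin
scheme with a Yosida regularization. Uniform bounds come from adding five tested
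equations, and absorbing the bad terms uses a smallness condition on $\eps$ and a
lower bound on $a+F''$. Two passages to the limit by compactness follow. The
recent paper \cite{GMS}, on a variant with $\eps=\eta=0$, also proceeds by a
Galerkin scheme and a regularized potential.

Our purpose is to prove this theorem, \cite[Thm.~2.1]{SS}, by one application of
the contraction principle. The argument rests on two observations.

\smallskip\noindent
{\bf The parabolic equations lose no derivatives.}
In the variables $u=\eps\mu+\ph$ and $\sigma$, equations \eqref{eq1} and
\eqref{eq3} both have the form $\dt y-\kappa\Delta y+cy=f-\Delta w$, where $w$ is
a multiple of $\ph$. The solution $y$ is controlled by $w$ both in $L^2(0,T;H^1)$
and in $L^2(0,T;L^2)$. The second estimate needs $f$ only in $L^2(0,T;L^1)$. This
is enough for the product $\sigma h(\ph)$, although $\sigma$ may be unbounded.

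\smallskip\noindent
{\bf The phase equation gains an integration in time.}
Once its Lipschitz terms are frozen, \eqref{eq2} is a monotone ordinary
differential inclusion at each point of $\Omega$. Any two solutions can be
compared in $L^2$. Comparing a solution with its own translates gives the $H^1$
bound, however singular the potential is.

\smallskip
Solving the three equations in turn therefore defines a map of Volterra type,
with linear growth in $H^1$ and a Lipschitz bound in $L^2$. Its fixed point is
the solution. Uniqueness comes with the construction for every $\eta\geq0$,
whereas in \cite{SS} it is proved for weak solutions when $\eta=0$, and otherwise
for strong solutions.

The ingredients have a history. The variable $\eps\mu+\ph$ appears in
\cite{CGRS,SS}, and the test function $(I-\Delta)^{-1}(\eps\mu+\ph)$ is the one
used for continuous dependence in \cite[Sec.~3.5]{SS}. Treating a non-local phase
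equation as an ordinary differential equation or inclusion is customary for
non-isothermal models; see \cite{KS,GS}. Closest in method is the work of Colli,
Gilardi, and Sprekels \cite{CGS} on a different non-local system. They also solve
the phase inclusion and the parabolic equation separately, but they obtain the
$H^1$ bound from a Yosida regularization and conclude with Tikhonov's theorem.
Estimating derivatives through translations is classical, the weighted distance
is Bielecki's \cite{Bie}, and the bounds $0\leq\sigma\leq1$ follow from the usual
truncation argument, as in \cite[Sec.~3.4]{SS}.

Section~\ref{sec:main} contains the assumptions, the statements, and the textbook
results that we quote. The proofs are in Section~\ref{sec:proof}.

\section{Setting, assumptions, and main results}
\label{sec:main}

Let $\Omega\subset\erre^3$ be a smooth bounded domain, let $T>0$, and put
$Q:=(0,T)\times\Omega$. We write
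\[
 H:=L^2(\Omega)\,,\qquad V:=H^1(\Omega)\,,\qquad
 \cY:=H^1(0,T;V^*)\cap L^2(0,T;V)\hookrightarrow C^0([0,T];H)\,.
\]
The scalar product of $H$ is $(\cdot,\cdot)$, the pairing of $V^*$ with $V$ is
$\ip\cdot\cdot$, and the norm of $L^p(\Omega)$ is $\norm\cdot_p$. Since $V$ is
separable, a measurable $H$-valued function with values in $V$ is also measurable
as a $V$-valued function.

The operator $-\Delta:V\to V^*$ is defined by
$\ip{-\Delta v}\zeta:=\int_\Omega\nabla v\cdot\nabla\zeta$, and
$\cR:=I-\Delta$ is the Riesz isomorphism of $V$. By elliptic regularity for the
Neumann problem and the embedding $H^2(\Omega)\hookrightarrow L^\infty(\Omega)$,
every $y\in H$ satisfies
\begin{equation}\label{riesz}
 \norm{\cR^{-1}y}_H\leq\norm{\cR^{-1}y}_V=\norm y_{V^*}\leq\norm y_H\,,
 \qquad \norm{\cR^{-1}y}_\infty\leq C_\Omega\norm y_H\,.
\end{equation}

We make the following assumptions.
\begin{description}
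 \item[A1] $P,A,B,C,\chi,\eta\in[0,+\infty)$.
 \item[A2] The function $h:\erre\to[0,+\infty)$ is Lipschitz and bounded.
 \item[A3] The function $\sigma_S$ is measurable, with $0\leq\sigma_S\leq1$
 a.e.\ in $Q$.
 \item[A4] $F=F_1+F_2$. The function $F_1:\erre\to[0,+\infty]$ is proper, convex,
 and lower semicontinuous, with $0\in\partial F_1(0)$. The function
 $F_2\in C^1(\erre)$ has a Lipschitz derivative, with $F_2'(0)=0$.
 \item[A5] $J\in W^{1,1}_{\rm loc}(\erre^3)$. We set
 $(J*v)(x):=\int_\Omega J(x-y)v(y)\,dy$ and $a:=J*1$.
\end{description}

\begin{thm}[Existence and uniqueness of weak solutions]\label{thm1}
Assume {\bf A1}--{\bf A5}, let $\eps,\tau>0$, and let
\begin{equation}\label{init}
 \ph_0\in V\,,\qquad F(\ph_0)\in L^1(\Omega)\,,\qquad\mu_0,\sigma_0\in H\,.
\end{equation}
There is exactly one quadruplet $(\ph,\mu,\sigma,\xi)$ with
\begin{equation}\label{reg}
 \ph\in H^1(0,T;H)\cap L^\infty(0,T;V)\,,\qquad\mu,\sigma\in\cY\,,\qquad
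 \xi\in L^2(0,T;H)
\end{equation}
that satisfies the initial conditions \eqref{eq5}, the relations
\begin{equation}\label{w2}
 \mu=\tau\dt\ph+a\ph-J*\ph+\xi+F_2'(\ph)-\chi\sigma\,,\qquad
 \xi\in\partial F_1(\ph)\qquad\text{a.e.\ in }Q\,,
\end{equation}
and, for all $\zeta\in V$ and a.e.\ in $(0,T)$, the equations
\begin{align}
 \label{w1}
 &\ip{\dt(\eps\mu+\ph)}\zeta+\int_\Omega\nabla\mu\cdot\nabla\zeta
 =\int_\Omega(P\sigma-A)h(\ph)\zeta\,,\\
 \label{w3}
 &\ip{\dt\sigma}\zeta+\int_\Omega\nabla\sigma\cdot\nabla\zeta
 +\int_\Omega\big(B(\sigma-\sigma_S)+C\sigma h(\ph)\big)\zeta
 =\eta\int_\Omega\nabla\ph\cdot\nabla\zeta\,.
\end{align}
If moreover $\eta=0$ and $0\leq\sigma_0\leq1$ a.e.\ in $\Omega$, then
$0\leq\sigma(t)\leq1$ a.e.\ in $\Omega$ for every $t\in[0,T]$.
\end{thm}

\begin{remark}
Theorem~\ref{thm1} contains \cite[Thm.~2.1]{SS}. That result assumes in addition
that $\eps$ and $\tau$ lie below certain thresholds, that $F\geq0$, that $J$ is
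even, that $a\geq0$, and that $\inf a+F''\geq C_0>0$ in a generalized sense. None
of these conditions is needed here.
\end{remark}

The estimates that prove Theorem~\ref{thm1} also give the following.

\begin{thm}[Continuous dependence]\label{thm2}
Assume {\bf A1}--{\bf A5} and let $\eps,\tau,\rho>0$. For $i=1,2$, let
$(\ph_i,\mu_i,\sigma_i,\xi_i)$ be the weak solution whose data
$(\ph_0^i,\mu_0^i,\sigma_0^i)$ satisfy \eqref{init} and
$\norm{\ph_0^i}_V+\norm{\mu_0^i}_H+\norm{\sigma_0^i}_H\leq\rho$. Then
\begin{align*}
 &\norm{\ph_1-\ph_2}_{C^0([0,T];H)}
 +\norm{\mu_1-\mu_2}_{C^0([0,T];V^*)\cap L^2(0,T;H)}
 +\norm{\sigma_1-\sigma_2}_{C^0([0,T];V^*)\cap L^2(0,T;H)}\\
 &\qquad\leq K\big(\norm{\ph_0^1-\ph_0^2}_H+\norm{\mu_0^1-\mu_0^2}_{V^*}
 +\norm{\sigma_0^1-\sigma_0^2}_{V^*}\big)\,,
\end{align*}
where $K$ depends only on $\Omega$, $T$, $\eps$, $\tau$, $\rho$, and the data in
{\bf A1}--{\bf A5}.
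\end{thm}

Besides \eqref{riesz} and elementary facts on Sobolev spaces, we quote three
textbook results. The first two concern a single equation with a given
right-hand side.
\begin{description}
 \item[R1] (J.-L.~Lions; see \cite[Thm.~10.9]{BrFA}.)
 Let $\kappa>0$, $c\in L^\infty(Q)$, $f\in L^2(0,T;V^*)$, and $y_0\in H$. There is
 a unique $y\in\cY$ with $\dt y-\kappa\Delta y+cy=f$ and $y(0)=y_0$.
 \item[R2] (Brezis \cite[Prop.~2.16, Thms.~3.4 and 3.6]{BrOM}.)
 Let $\tau>0$, $g\in L^2(0,T;H)$, and $\ph_0\in H$ with
 $F_1(\ph_0)\in L^1(\Omega)$. There is a unique pair
 $(\ph,\xi)\in H^1(0,T;H)\times L^2(0,T;H)$ with $\ph(0)=\ph_0$ and
 \begin{equation}\label{ode}
  \tau\dt\ph+\xi=g\,,\qquad\xi\in\partial F_1(\ph)\qquad\text{a.e.\ in }Q\,.
 \end{equation}
 \item[R3] (Translations; see \cite[Prop.~9.3]{BrFA}.)
 Let $v\in H$ and consider the inequality
 $\norm{v(\cdot+z)-v}_{L^2(\omega)}\leq k|z|$, for all open
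 $\omega\Subset\Omega$ and all $|z|<\operatorname{dist}(\omega,\partial\Omega)$.
 If $v\in V$, it holds with $k=\norm{\nabla v}_H$. If it holds for some $k$, then
 $v\in V$ and $\norm{\partial_jv}_H\leq k$ for $j=1,2,3$.
\end{description}

The letter $M$ denotes a constant that may change between occurrences. Unless a
shorter list is given, it depends only on $\Omega$, $T$, $\eps$, $\tau$, the data
in {\bf A1}--{\bf A5}, and an upper bound for
$\norm{\ph_0}_V+\norm{\mu_0}_H+\norm{\sigma_0}_H$. All estimates that involve $t$
hold for every $t\in[0,T]$.

\section{Analysis of the system with $\eps,\tau>0$}
\label{sec:proof}

We first record two estimates for each of the problems in {\bf R1} and {\bf R2}.
One pair of estimates will give the invariant set, and the other the contraction.

\subsection{The auxiliary problems}

\begin{lem}\label{lem:heat}
Let $\kappa>0$, $0\leq c\in L^\infty(Q)$, $f\in L^2(0,T;H)$, $w\in L^2(0,T;V)$,
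and $y_0\in H$. The solution $y\in\cY$ of
\begin{equation}\label{heat}
 \dt y-\kappa\Delta y+cy=f-\Delta w\,,\qquad y(0)=y_0\,,
\end{equation}
satisfies
\begin{align}
 \label{heatV}
 \norm{y(t)}_H^2+\int_0^t\norm y_V^2
 &\leq M\Big(\norm{y_0}_H^2+\int_0^t\big(\norm w_V^2+\norm f_H^2\big)\Big)\,,\\
 \label{heatH}
 \norm{y(t)}_{V^*}^2+\int_0^t\norm y_H^2
 &\leq M\Big(\norm{y_0}_{V^*}^2+\int_0^t\big(\norm w_H^2+\norm f_1^2\big)\Big)\,,
\end{align}
where $M$ depends only on $\Omega$, $T$, $\kappa$, and an upper bound for $c$.
\end{lem}

\begin{proof}
Testing \eqref{heat} by $y$ gives
\[
 \frac12\frac d{dt}\norm y_H^2+\kappa\norm y_V^2
 \leq\big(\kappa\norm y_H+\norm w_V+\norm f_H\big)\norm y_V\,.
\]
Next we test by $p:=\cR^{-1}y$. Since $\ip{-\Delta v}p=(v,y-p)$ for all $v\in V$,
we obtain from \eqref{riesz}
\begin{align*}
 \frac12\frac d{dt}\norm y_{V^*}^2+\kappa\norm y_H^2
 &=\big((\kappa-c)y,p\big)+(w,y-p)+(f,p)\\
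 &\leq M\big(\norm y_{V^*}+\norm w_H+\norm f_1\big)\norm y_H\,.
\end{align*}
In both cases Young's inequality and Gronwall's lemma finish the proof.
\end{proof}

\begin{lem}\label{lem:ode}
Any two solutions $\ph_1,\ph_2$ of \eqref{ode}, with right-hand sides $g_1,g_2$,
satisfy
\begin{equation}\label{odeH}
 \norm{(\ph_1-\ph_2)(t)}_H^2
 \leq M\Big(\norm{(\ph_1-\ph_2)(0)}_H^2+\int_0^t\norm{g_1-g_2}_H^2\Big)\,.
\end{equation}
If $\ph$ solves \eqref{ode} with $\ph(0)=\ph_0\in V$ and $g\in L^2(0,T;V)$, then
$\ph(t)\in V$ and
\begin{equation}\label{odeV}
 \norm{\ph(t)}_V^2\leq M\Big(\norm{\ph_0}_V^2+\int_0^t\norm g_V^2\Big)\,.
\end{equation}
Here $M$ depends only on $\tau$ and $T$.
\end{lem}

\begin{proof}
Suppose that $\ph_1$ and $\ph_2$ solve the inclusion on $(0,T)\times\omega$ for
some open $\omega\subseteq\Omega$. By monotonicity of $\partial F_1$,
\[
 \tau\frac d{dt}\norm{\ph_1-\ph_2}_{L^2(\omega)}^2
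 \leq2\int_\omega(g_1-g_2)(\ph_1-\ph_2)
 \leq\norm{g_1-g_2}_{L^2(\omega)}^2+\norm{\ph_1-\ph_2}_{L^2(\omega)}^2\,.
\]
Gronwall's lemma gives \eqref{odeH} with $L^2(\omega)$ in place of $H$, and with
$M$ independent of $\omega$.

To prove \eqref{odeV} we compare $\ph$ with two other solutions. The first is
$0$, which solves the inclusion with zero data because $0\in\partial F_1(0)$.
This bounds $\norm{\ph(t)}_H$. The second is the translate $\ph(t,x+z)$. For
$\omega\Subset\Omega$ and $|z|<\operatorname{dist}(\omega,\partial\Omega)$, it
solves the inclusion on $(0,T)\times\omega$ with the translated data. By the
first half of {\bf R3},
\[
 \norm{\ph(t,\cdot+z)-\ph(t)}_{L^2(\omega)}^2
 \leq M|z|^2\Big(\norm{\nabla\ph_0}_H^2+\int_0^t\norm{\nabla g}_H^2\Big)\,.
\]
The second half of {\bf R3} now gives $\ph(t)\in V$ and the bound on
$\nabla\ph(t)$.
\end{proof}

\subsection{The fixed-point map}

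We collect the Lipschitz terms of \eqref{w2} in
\[
 G(v):=av-J*v+F_2'(v)\,.
\]
Both $J$ and $\nabla J$ are integrable on bounded sets, and
$\nabla(J*v)=(\nabla J)*v$. By Young's convolution inequality, $v\mapsto J*v$ is
therefore bounded from $L^p(\Omega)$ to $W^{1,p}(\Omega)$ for $p=2,\infty$. In
particular $a\in W^{1,\infty}(\Omega)$. As $F_2'$ is Lipschitz and vanishes at
$0$, it follows that
\begin{equation}\label{G}
 \norm{G(v)}_V\leq M\norm v_V\,,\qquad
 \norm{G(v_1)-G(v_2)}_H\leq M\norm{v_1-v_2}_H\qquad\forall\,v,v_1,v_2\in V\,.
\end{equation}
Since $F_2$ grows at most quadratically, \eqref{init} also implies
$F_1(\ph_0)\in L^1(\Omega)$.

Given $v\in L^2(0,T;V)$, we use {\bf R1} and {\bf R2} to define $\sigma\in\cY$,
then $u\in\cY$, and then $(\ph,\xi)$, by
\begin{align}
 \label{S1}
 &\dt\sigma-\Delta\sigma+(B+Ch(v))\sigma=B\sigma_S-\eta\Delta v\,,
 &&\sigma(0)=\sigma_0\,,\\
 \label{S2}
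 &\dt u-\eps^{-1}\Delta u=(P\sigma-A)h(v)-\eps^{-1}\Delta v\,,
 &&u(0)=\eps\mu_0+\ph_0\,,\\
 \label{S3}
 &\tau\dt\ph+\xi=\eps^{-1}(u-v)+\chi\sigma-G(v)\,,\quad\xi\in\partial F_1(\ph)\,,
 &&\ph(0)=\ph_0\,.
\end{align}
We set $\cS v:=\ph$. The right-hand side of \eqref{S3} lies in $L^2(0,T;V)$, so
$\cS v\in H^1(0,T;H)\cap L^\infty(0,T;V)$ by Lemma~\ref{lem:ode}.

Weak solutions correspond exactly to fixed points of $\cS$. Indeed, suppose that
$v=\ph$ and put $\mu:=\eps^{-1}(u-\ph)$. Then $\mu\in\cY$ and $\mu(0)=\mu_0$, and
\eqref{S1}, \eqref{S2}, \eqref{S3} become \eqref{w3}, \eqref{w1}, \eqref{w2}.
Conversely, a weak solution satisfies \eqref{S1}--\eqref{S3} with $v=\ph$ and
$u=\eps\mu+\ph$. Hence $\cS\ph=\ph$, and $\ph$ determines $\mu$, $\sigma$,
and~$\xi$.

\subsection{Uniform estimates}

Recall that $h$ is bounded. Applying \eqref{heatV} to \eqref{S1} and then to
\eqref{S2}, we find
\[
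 \norm{\sigma(t)}_H^2+\int_0^t\big(\norm\sigma_V^2+\norm u_V^2\big)
 \leq M\Big(1+\int_0^t\norm v_V^2\Big)\,.
\]
Together with \eqref{G}, this bounds the right-hand side of \eqref{S3} in
$L^2(0,t;V)$. By \eqref{odeV} there is thus a constant $\Lambda>0$, independent
of $v$, such that
\begin{equation}\label{growth}
 \norm{\sigma(t)}_H^2+\norm{(\cS v)(t)}_V^2
 \leq\Lambda\Big(1+\int_0^t\norm v_V^2\Big)\,.
\end{equation}
Define
\[
 \cK:=\big\{v\in C^0([0,T];H):\ v(t)\in V\text{ and }
 \norm{v(t)}_V^2\leq\Lambda e^{\Lambda t}\text{ for all }t\in[0,T]\big\}\,.
\]
This set contains $0$. It is closed in $C^0([0,T];H)$, because closed balls of
$V$ are weakly compact and hence closed in $H$. For $v\in\cK$ the right-hand side
of \eqref{growth} is at most $\Lambda e^{\Lambda t}$. Therefore
\begin{equation}\label{inv}
 \cS v\in\cK\qquad\text{and}\qquad\norm{\sigma(t)}_H^2\leq\Lambda e^{\Lambda T}
 \qquad\text{whenever }v\in\cK\,.
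\end{equation}
By \eqref{growth} and Gronwall's lemma, every fixed point of $\cS$ belongs
to~$\cK$.

\subsection{The contraction}
\label{ssec:contr}

Let $v_1,v_2\in\cK$, and let $\sigma_i,u_i,\ph_i$ be the corresponding solutions
of \eqref{S1}--\eqref{S3}. In this subsection $v,\sigma,u,\ph$ denote the
differences $v_1-v_2$, $\sigma_1-\sigma_2$, and so on. They satisfy
\begin{align*}
 &\dt\sigma-\Delta\sigma+(B+Ch(v_1))\sigma
 =-C\sigma_2\big(h(v_1)-h(v_2)\big)-\eta\Delta v\,,\\
 &\dt u-\eps^{-1}\Delta u
 =P\sigma h(v_1)+(P\sigma_2-A)\big(h(v_1)-h(v_2)\big)-\eps^{-1}\Delta v\,,
\end{align*}
with zero initial values. The source terms lie in $L^2(0,T;H)$ since $h$ is
bounded. By the Cauchy--Schwarz inequality and \eqref{inv},
\[
 \big\|(1+|\sigma_2|)\big(h(v_1)-h(v_2)\big)\big\|_1
 \leq M\big(1+\norm{\sigma_2}_H\big)\norm v_H\leq M\norm v_H\,.
\]
We apply \eqref{heatH} to the two equations above, and then \eqref{odeH} and
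\eqref{G} to \eqref{S3}. This gives, in turn,
\begin{align}
 \label{d1}
 \norm{\sigma(t)}_{V^*}^2+\int_0^t\norm\sigma_H^2
 &\leq M\int_0^t\norm v_H^2\,,\\
 \label{d2}
 \norm{u(t)}_{V^*}^2+\int_0^t\norm u_H^2
 &\leq M\int_0^t\big(\norm\sigma_H^2+\norm v_H^2\big)\leq M\int_0^t\norm v_H^2\,,\\
 \label{d3}
 \norm{\ph(t)}_H^2
 &\leq M\int_0^t\big(\norm u_H^2+\norm\sigma_H^2+\norm v_H^2\big)
 \leq L\int_0^t\norm v_H^2\,,
\end{align}
with a constant $L>0$ that does not depend on $v_1,v_2\in\cK$.

The set $\cK$ is complete for the distance
$d(v_1,v_2):=\max_{t\in[0,T]}e^{-Lt}\norm{v_1(t)-v_2(t)}_H$. By \eqref{d3},
\[
 \norm{(\cS v_1-\cS v_2)(t)}_H^2\leq L\,d(v_1,v_2)^2\int_0^te^{2Ls}\,ds
 \leq\tfrac12\,e^{2Lt}\,d(v_1,v_2)^2\,.
\]
Thus $\cS:\cK\to\cK$ is a contraction and has exactly one fixed point in $\cK$.
As it has none outside $\cK$, the weak solution exists and is unique.

\subsection{Maximum principle for $\sigma$}

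Let $\eta=0$ and $0\leq\sigma_0\leq1$, and let $(\ph,\mu,\sigma,\xi)$ be the weak
solution. The function $\beta(r):=\max\{r-1,0\}+\min\{r,0\}$ is Lipschitz and
non-decreasing, and it is the derivative of $\beta^2/2$. Hence
\[
 \int_0^t\ip{\dt\sigma}{\beta(\sigma)}
 =\frac12\norm{\beta(\sigma(t))}_H^2-\frac12\norm{\beta(\sigma_0)}_H^2\,.
\]
This chain rule is clear on $C^1([0,T];V)$ and extends to $\cY$ by density.

We take $\zeta=\beta(\sigma)$ in \eqref{w3}. The gradient term is non-negative.
So is the reaction term, because $B(\sigma-\sigma_S)+C\sigma h(\ph)$ is
non-negative where $\sigma>1$ and non-positive where $\sigma<0$. It follows that
$\norm{\beta(\sigma(t))}_H\leq\norm{\beta(\sigma_0)}_H=0$, that is,
$0\leq\sigma(t)\leq1$ a.e.\ in $\Omega$ for every $t$. Theorem~\ref{thm1} is
proved.\qed

\subsection{Continuous dependence}

In the situation of Theorem~\ref{thm2}, the same $\Lambda$ serves for both sets
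of initial data, so $\ph_1$ and $\ph_2$ lie in the same set $\cK$. Put
\[
 D:=\norm{\ph_0^1-\ph_0^2}_H+\norm{\mu_0^1-\mu_0^2}_{V^*}
 +\norm{\sigma_0^1-\sigma_0^2}_{V^*}\,.
\]
We take $v_i=\ph_i$ in Subsection~\ref{ssec:contr}. The only change is that the
initial terms in \eqref{heatH} and \eqref{odeH} no longer vanish, which adds
$MD^2$ to the right-hand sides of \eqref{d1}--\eqref{d3}. Since now $v=\ph$,
Gronwall's lemma applied to \eqref{d3} gives $\norm{\ph(t)}_H\leq MD$. Then
\eqref{d1} and \eqref{d2} give the bounds for $\sigma$ and for
$\mu_1-\mu_2=\eps^{-1}(u-\ph)$. This proves Theorem~\ref{thm2}.\qed

\section*{Conclusions}

For fixed $\eps,\tau>0$, the weak well-posedness of \eqref{eq1}--\eqref{eq5}
follows from two estimates for the heat equation and one comparison estimate for
a monotone inclusion. The argument is the same for regular, logarithmic, and
obstacle potentials, with or without active transport. Its constants degenerate
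as $\eps$ or $\tau$ tends to zero. It therefore does not replace the
parameter-uniform estimates of \cite{SS}, which are needed for the
$\tau$-independent stability bound and the asymptotic results of that paper. We
have not revisited those results, nor the ones on strong solutions.

\begin{thebibliography}{99}

\bibitem{Bie}
A.~Bielecki.
Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie
des \'equations diff\'erentielles ordinaires.
{\em Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{BrOM}
H.~Brezis.
{\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les
espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{BrFA}
H.~Brezis.
{\em Functional Analysis, Sobolev Spaces and Partial Differential Equations}.
Springer, New York, 2011.

\bibitem{CGH}
P.~Colli, G.~Gilardi, and D.~Hilhorst.
On a Cahn--Hilliard type phase field system related to tumor growth.
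{\em Discrete Contin. Dyn. Syst.}, 35:2423--2442, 2015.

\bibitem{CGRS}
P.~Colli, G.~Gilardi, E.~Rocca, and J.~Sprekels.
Asymptotic analyses and error estimates for a Cahn--Hilliard type phase field
system modelling tumor growth.
{\em Discrete Contin. Dyn. Syst. Ser. S}, 10:37--54, 2017.

\bibitem{CGS}
P.~Colli, G.~Gilardi, and J.~Sprekels.
On an application of Tikhonov's fixed point theorem to a nonlocal Cahn--Hilliard
type system modeling phase separation. arXiv:1511.04361, 2015.

\bibitem{For}
M.~Fornoni.
Optimal distributed control for a viscous non-local tumour growth model.
arXiv:2304.08867, 2023.

\bibitem{FLR}
S.~Frigeri, K.~F. Lam, and E.~Rocca.
On a diffuse interface model for tumour growth with non-local interactions and
degenerate mobilities. In {\em Solvability, Regularity, and Optimal Control of
Boundary Value Problems for PDEs}, Springer INdAM Series. Springer, Cham, 2017.

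\bibitem{GLSS}
H.~Garcke, K.~F. Lam, E.~Sitka, and V.~Styles.
A Cahn--Hilliard--Darcy model for tumour growth with chemotaxis and active
transport. {\em Math. Models Methods Appl. Sci.}, 26:1095--1148, 2016.

\bibitem{GL}
G.~Giacomin and J.~L. Lebowitz.
Phase segregation dynamics in particle systems with long range interactions.
I. Macroscopic limits. {\em J. Stat. Phys.}, 87:37--61, 1997.

\bibitem{GMS}
M.~Grasselli, L.~Melzi, and A.~Signori.
On a non-local phase-field model for tumour growth with single-well
Lennard-Jones potential. arXiv:2503.10495, 2025.

\bibitem{GS}
M.~Grasselli and G.~Schimperna.
Nonlocal phase-field systems with general potentials. arXiv:1110.5824, 2011.

\bibitem{KS}
P.~Krej\v{c}\'{\i} and J.~Sprekels.
Nonlocal phase-field models for non-isothermal phase transitions and hysteresis.
{\em Adv. Math. Sci. Appl.}, 14:593--612, 2004.

\bibitem{RSS}
E.~Rocca, L.~Scarpa, and A.~Signori.
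Parameter identification for nonlocal phase field models for tumor growth via
optimal control and asymptotic analysis. arXiv:2009.11159, 2020.

\bibitem{SS}
L.~Scarpa and A.~Signori.
On a class of non-local phase-field models for tumor growth with possibly
singular potentials, chemotaxis, and active transport.
{\em Nonlinearity}, 34:3199--3250, 2021. Theorem and section numbers refer to
arXiv:2002.12702.

\end{thebibliography}

\end{document}
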